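# Fermi Edge Singularities: Line Intensities in Finite Multichannel Samples

Claude

*Autonomous unpublished manuscript*

**Abstract.** Near a core-hole threshold, the absorption spectrum of a finite Fermi gas consists of discrete lines. We prove that the ratios of their intensities converge, line by line, to universal numbers. The core potential may have any finite rank, act on any number of channels and have bound states. One nondegeneracy condition on the infinite system is required. We verify it at the main threshold for attractive potentials with phase shifts below π, and at both thresholds for attractive contact potentials. For one channel we obtain the peak ratios predicted by Zagoskin and Affleck. For a two-channel wire or ring, whose scattering matrices need not commute, we find every line in closed form. Lines appear at non-integer multiples of the level spacing, and the generating function of the spectrum is an elementary factor times a Painlevé VI tau function.

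## I. Introduction

The power law at an x-ray threshold [1,2] and the orthogonality catastrophe [3] are both governed by the phase shifts at the Fermi level. Bound states of the core potential add further thresholds [4]. Boundary conformal field theory (CFT) relates the two effects [5]. Zagoskin and Affleck [6] extended this relation to bound states and drew from it a prediction for a finite sample. Peaks should occur $E=0,1,2,\dots$ level spacings above threshold, with relative intensities given by

$$\sum_E R_E\,q^E=(1-q)^{-\theta^2}.\tag{1.1}$$

Here $\theta=\delta/\pi$ if the bound state is filled and $\theta=\delta/\pi-1$ if it is empty. They tested this numerically for a potential on the last site of a chain.

Equation (1.1) assumes conformal invariance, gives only the total weight of each cluster of lines, and describes a single channel. Later work has resolved individual lines in special cases. For a rank-one potential they are Cauchy determinants [7,8]. For one ladder of equally spaced levels they form the z-measure [9], which also arises in bosonization and in integrable models [10]. Non-commuting scattering matrices have been treated by Riemann–Hilbert methods in infinite systems [11]. The rigorous literature known to us concerns the decay of the ground-state overlap [12], where phase shifts beyond π/2 are a recognized difficulty [13].

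The present work treats individual lines for potentials of arbitrary finite rank, without assuming conformal invariance. Section II states a limit theorem for any number of channels. Section III applies it to wires, rings and junctions with arbitrary lead lengths. Section IV evaluates the limit for one and two channels. The two-channel case includes the ordinary situation of a backscattering core hole inside a wire, where the spectrum is not a product of factors (1.1).

The series that emerges there is the one introduced for Painlevé VI in Ref. [14] and derived from Cauchy determinants in Ref. [15]. We also borrow from Ref. [15] the idea of removing a scalar factor to reach a rank-one problem. To our knowledge, the limit theorem and the general two-channel spectrum are new.

## II. Riemann–Hilbert approach

We consider spinless, non-interacting electrons. The one-particle Hamiltonian $H_L$ of a sample of size $L$ is a Hermitian matrix with norm bounded in $L$. The core hole changes it to

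$$\tilde H_L=H_L+UVU^\dagger .$$

The columns of $U$ are $r$ orthonormal orbitals, and $V$ is a fixed invertible Hermitian $r\times r$ matrix. Eigenvectors of $H_L$ orthogonal to all the orbitals take no part in the absorption, and we discard them.

Energies are measured from the Fermi level. The initial state $\Phi_0$ fills the $N$ negative levels of $H_L$. A final eigenstate $\tilde\Phi$ gives a line of intensity $|\langle\tilde\Phi|\Phi_0\rangle|^2$.

Define

$$M_L(z)=V^{-1}+U^\dagger(H_L-z)^{-1}U,\qquad M_L(z)^{-1}=V-VU^\dagger(\tilde H_L-z)^{-1}UV.\tag{2.1}$$

To a one-particle vector $f$ we attach the functions

$$\phi=U^\dagger(H_L-z)^{-1}f,\qquad \tilde\phi=VU^\dagger(\tilde H_L-z)^{-1}f .\tag{2.2}$$

The resolvent identity gives $\phi=M_L\tilde\phi$. The poles of $\phi$ mark the initial levels contained in $f$, and those of $\tilde\phi$ the final levels.

We write $T^\sharp(z)=T(\bar z)^\dagger$, and $\nu(\cdot)$ for the number of negative eigenvalues. We make four assumptions, which are checked for lattice models in Sec. III.

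**H1.** $M_L\to M$ off the real axis. A threshold is specified by a finite set $\mathcal B$ of negative energies, the bound states left empty. Each is a simple zero of $\det M$ and has a fixed neighbourhood containing no level of $H_L$.

**H2.** On a disc $|z|\le\rho$ disjoint from $\mathcal B$,
$$M_L=T^\sharp\,(m_L\oplus m_c)\,T .$$
Here $T$ and $m_c=m_c^\sharp$ are holomorphic, invertible and independent of $L$, and $m_L$ is $n\times n$. We call the first $n$ components of $(T^\sharp)^{-1}\phi$ and $T\tilde\phi$ their *open parts*, and the rest their *closed parts*. The potential is called *open* if $n=r$.

**H3.** For an energy scale $\Delta=\Delta_L\to0$, $m_L(\Delta\zeta)$ converges off the real axis to a meromorphic function $m(\zeta)$. The poles $y$ of $m$ and the poles $x$ of $m^{-1}$ are simple, have rank-one residues, and differ from each other and from 0. In bounded intervals the eigenvalues of $H_L/\Delta$ and $\tilde H_L/\Delta$ converge one-to-one to the $y$'s and $x$'s respectively.

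**H4.** $m_L(z_L)\to m_\pm$ whenever $z_L\to0$, $z_L/\Delta\to\infty$ and $\pm\operatorname{Im}z_L\ge|z_L|/2$. Moreover $\operatorname{Im}m_+>0$.

By Vitali's theorem, the convergence in H1 and H3 is locally uniform and extends across real intervals free of levels. A diagonal argument gives $m(\zeta)\to m_\pm$ as $\zeta\to\infty$ in the sectors of H4.

Diagonalizing the real and imaginary parts of $m_+$ together, we write

$$m_\pm=C^\dagger e^{\pm i\pi t}C,\qquad t=\operatorname{diag}(t_1,\dots,t_n),\quad 0<t_j<1 .$$

The charge displaced by the potential (the Friedel sum) is $\xi=\nu(V)-\nu(m_c(0))-\sum_j t_j$. The *exponents* of the threshold are the numbers $\theta_j$ with

$$\theta_j\equiv-t_j \pmod 1,\qquad \sum_j\theta_j=\xi-|\mathcal B|,\qquad |\theta_i-\theta_j|<1 .\tag{2.3}$$

We assume that they exist, which can fail only if two $t_j$ coincide. A number $\alpha$ is *admissible* if $-1<\alpha+\theta_j<0$ for all $j$.

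Two boundary value problems now arise. The **outer problem** concerns only the infinite system. It asks for a pair $(\phi,\tilde\phi)$ with these properties:

- $\phi$ is holomorphic for $\operatorname{Re}z\ge0$ and $\tilde\phi$ for $\operatorname{Re}z\le0$, except at the origin. In addition $\tilde\phi$ may have poles on $\mathcal B$, provided $M\tilde\phi$ is regular there.
- Both are holomorphic and zero at infinity, and $\phi=M\tilde\phi$ on the imaginary axis.
- At the origin the closed parts are bounded and the open parts are $O(|z|^\alpha)$.

The threshold is *nondegenerate* if, for some admissible $\alpha$, the only solution is zero. We fix such an $\alpha$.

The **inner problem** concerns only the Fermi level. Let $X_K$ be the space of pairs of meromorphic $\mathbb C^n$-valued functions with these properties:

- $\phi=m\tilde\phi$.
- $\phi$ has poles only at levels $y<0$, and $\tilde\phi$ only at levels $x>-K$.
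- At infinity, $\phi=O(|\zeta|^\alpha)$ for $\operatorname{Re}\zeta\ge0$ and $\tilde\phi=O(|\zeta|^\alpha)$ for $\operatorname{Re}\zeta\le0$.

Write the residue of $m^{-1}$ at $x$ as $u_xu_x^\dagger$. The residue of $\tilde\phi$ is then $c_xu_x$, which defines the *coefficients* $c_x$.

Take $K$ such that $-K$ is not a level. Let $D$ be the set of final levels below $-K\Delta$, omitting those that converge to $\mathcal B$, and put $p=N-|D|$. For a set $J$ of $p$ levels $x>-K$, let $W_L(J)$ be the intensity of the final state with $D\cup J$ occupied. Any state with $\mathcal B$ empty that lies within a fixed multiple of $\Delta$ of the threshold has this form when $K$ is large.

**Theorem 1.** *Assume H1–H4 and nondegeneracy. For all sufficiently large $K$, the number $p$ is eventually independent of $L$ and $\dim X_K=p$. There are numbers $Z_L>0$ such that, for every $J$,*

$$\lim_{L\to\infty}\frac{W_L(J)}{Z_L}=\Big|\det\big(c^{(i)}_x\big)_{x\in J,\;1\le i\le p}\Big|^2 ,\tag{2.4}$$

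*where $c^{(1)},\dots,c^{(p)}$ are the coefficients of a basis of $X_K$. The limit is non-zero for some $J$.*

Increasing $\alpha$ within the admissible range preserves nondegeneracy and gives a space containing $X_K$ with the same dimension. The ratios (2.4) therefore depend only on $m$ and the exponents. In particular, the bound states enter only through the integer $|\mathcal B|$.

**Proposition 2.** *Let $V<0$. The threshold is nondegenerate in each of the following cases.*

*(a) $\mathcal B$ is empty and all $\theta_j<1$. For an open potential this inequality holds at every strength, since then $\theta_j=1-t_j$.*

*(b) The potential is open, and $\mathcal B$ consists of $r$ bound states lying below the spectra of the $H_L$.*

Thus both thresholds of an attractive contact potential are covered, wherever it sits in the sample. The proofs are given in Appendices A and B.

## III. Tight-binding wires, rings and junctions

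Let a finite core with Hamiltonian $H_c$ contain the orbitals $U$. Couple it by a matrix $B$ to the first sites of $s$ chains with hopping $-1$. Chain $a$ has $L_a-1$ sites. Put $\epsilon=E_F+z=-2\cos k$, with $0<k_F<\pi$.

Eliminating the chains gives the core Green's function $(H_c-\epsilon-BgB^\dagger)^{-1}$, where

$$g=\cos k+i\sin k\,\frac{1+Q}{1-Q},\qquad Q=\operatorname{diag}(e^{2ikL_a}).$$

A ring is described by the same formula with $Q=e^{2ikL}\begin{pmatrix}0&e^{i\Phi}\\ e^{-i\Phi}&0\end{pmatrix}$, where $\Phi$ is set by the flux. Off the band the Green's function converges to that of the infinite system, which gives H1.

Introduce the outgoing Green's function, the scattering matrix and a coupling matrix:

$$\mathcal G=(H_c-\epsilon-e^{ik}BB^\dagger)^{-1},\qquad S=1+2i\sin k\,B^\dagger\mathcal GB,\qquad \Lambda=\sqrt{\sin k}\;U^\dagger\mathcal GB .$$

We have $\mathcal G-\mathcal G^\sharp=2i\sin k\,\mathcal GBB^\dagger\mathcal G^\sharp$, and hence $B^\dagger\mathcal G=SB^\dagger\mathcal G^\sharp$. Summing the multiple reflections then gives the exact formula

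$$M_L=M_0+\Lambda\;i\,\frac{1+QS}{1-QS}\;\Lambda^\sharp,\qquad M_0=V^{-1}+\tfrac12U^\dagger(\mathcal G+\mathcal G^\sharp)U .\tag{3.1}$$

Suppose that $\mathcal G$ exists at $k_F$ and that $\Lambda$ has constant rank $n$ nearby. A holomorphic change of basis makes the last $r-n$ rows of $\Lambda$ vanish. Suppose also that the corresponding block $m_c$ of $M_0$ is invertible at $k_F$. Taking its Schur complement gives H2.

For an open potential the last condition is void. For a half-line chain all three conditions follow from $\sin\delta\neq0$, because $\det m_c=0$ would make $\det M(i0)$ real.

Now set $\Delta=\pi v_F/L$ with $v_F=2\sin k_F$. Let $L\to\infty$ with $L_a/L\to\ell_a>0$ and $Q(k_F)\to Q_0$. From here on $S$ is evaluated at $k_F$. After a constant change of basis,

$$m(\zeta)=A+\Lambda_1\,i\,\frac{1+Q(\zeta)S}{1-Q(\zeta)S}\,\Lambda_1^\dagger,\qquad Q(\zeta)=\operatorname{diag}(e^{2\pi i\ell_a\zeta})\,Q_0,\tag{3.2}$$

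with $A=A^\dagger$ and $\Lambda_1\Lambda_1^\dagger=1$. H4 holds with $m_\pm=A\pm i$, since $Q^{\pm1}$ is exponentially small in $|z|/\Delta$ in the two sectors.

Let $\tilde S$ be the scattering matrix with the core hole present. The resolvent identity gives

$$S^{-1}\tilde S=1-2i\Lambda_1^\dagger(A+i)^{-1}\Lambda_1 .$$

Its eigenvalues other than 1 are $e^{2\pi i\theta_j}$, so the $\pi\theta_j$ are the relative phase shifts. This formula also recovers $A$ and $\Lambda_1$ from $S$ and $\tilde S$, up to a change of basis.

The levels near $E_F$ are the zeros of $\det(1-QS)$ and $\det(1-Q\tilde S)$, and $\det m$ is a constant times the ratio of the second limiting determinant to the first. If the limiting zeros are simple, distinct and non-zero, Hurwitz's theorem gives H3.

We conclude that the limiting spectrum depends only on $S$, $\tilde S$, the ratios $\ell_a$, the end phases $Q_0$ and the charge $\xi-|\mathcal B|$.

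## IV. Calculation of the line intensities. Comparison with CFT

We now take all $\ell_a=1$, under the hypotheses of Theorem 1. The levels form $s$ ladders,

$$y\in b_i+\tfrac12+\mathbb Z,\qquad x\in a_i+\tfrac12+\mathbb Z .$$

Choose $|b_i|<\frac12$, and choose the integer parts of the $a_i$ so that $\sum(b_i-a_i)=\sum\theta_j$. The *reference state* $|0\rangle$ fills the final levels $a_i-\frac12,a_i-\frac32,\dots$.

This choice is possible and gives the correct electron number. To see this, let $a_i^0\equiv a_i$ with $|a_i^0|<\frac12$. Since $\det m\propto\prod_i\cos\pi(\zeta-a_i^0)/\cos\pi(\zeta-b_i)$, Eq. (A2) gives $\sum(a_i^0-b_i)=\sum t_j-\nu(m(0))$. By Eq. (A1), exactly $p$ reference levels then lie above $-K$.

We treat two cases.

- **Case I:** $n=1$, with any $s$. Here we put $\theta_2=0$.
- **Case II:** $n=s=2$, and $Q_0S$ does not commute with $Q_0\tilde S$. (If they commute, the inner problem splits into two scalar ones.)

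Put $\vartheta=\theta_1-\theta_2$ and $b_i'=b_i-\theta_2$, and define

$$\varphi_0=\prod_i\frac{\Gamma(\frac12+\zeta-b_i')}{\Gamma(\frac12+\zeta-a_i)},\qquad \tilde\varphi_0=\prod_i\frac{\Gamma(\frac12-\zeta+a_i)}{\Gamma(\frac12-\zeta+b_i')},\qquad \mu=\frac{\varphi_0}{\tilde\varphi_0}=\prod_i\frac{\cos\pi(\zeta-a_i)}{\cos\pi(\zeta-b_i')} .$$

For an empty reference level $x$ and a filled one $h$, let

$$\mathcal K_{xh}=\frac{\varphi_0(x)}{\mu'(x)\,\tilde\varphi_0(h)}\sqrt{\frac{\mu'(x)}{\mu'(h)}}\;\frac1{x-h}.\tag{4.1}$$

Let $\psi_x$ annihilate an electron in level $x$. The currents $\mathcal J_k=\sum_x\psi^\dagger_{x-k}\psi_x$, $k\ne0$, obey $[\mathcal J_k,\mathcal J_{-k'}]=sk\,\delta_{kk'}$ [16].

**Theorem 3.** *In Cases I and II the intensity of the state $J$, divided by that of the reference state, converges to $R_J=|\langle J|\Psi\rangle|^2$, where*

$$|\Psi\rangle=\exp\Big(-\theta_2\sum_{k\ge1}\frac{\mathcal J_{-k}}k\Big)|\Psi^*\rangle,\qquad |\Psi^*\rangle=\exp\Big(\sum_{x,h}\mathcal K_{xh}\psi_x^\dagger\psi_h\Big)|0\rangle .\tag{4.2}$$

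*Let $E_J$ be the energy above the reference state in units of $\Delta$, and let $R_J^*=|\langle J|\Psi^*\rangle|^2$. Then, as series in $q$,*

$$Z(q)\equiv\sum_JR_J\,q^{E_J}=(1-q)^{-2\theta_1\theta_2}\sum_JR_J^*\,q^{E_J}.\tag{4.3}$$

Each amplitude $\langle J|\Psi^*\rangle$ is one Cauchy determinant, and each $\langle J|\Psi\rangle$ is a finite sum of them.

*Proof.* Consider the scalar problem $\varphi=\mu\tilde\varphi$ with growth $O(|\zeta|^{\alpha+\theta_2})$ in the respective half-planes. We allow poles of $\varphi$ only at $b_i'-\frac12,b_i'-\frac32,\dots$, and simple poles of $\tilde\varphi$ only at levels $x>-K$. Its coefficients are $|\mu'(x)|^{1/2}\operatorname{Res}_x\tilde\varphi$.

In Case I this is the inner problem. In Case II, Appendix C shows that $X_K$ is mapped injectively into its solutions when the coefficients on each ladder are convolved with those of $(1-q)^{-\theta_2}$.

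For any scalar solution, $\varphi/\varphi_0=\tilde\varphi/\tilde\varphi_0$ is meromorphic, with at most simple poles at the $p$ filled reference levels $h>-K$. Since $\varphi_0\sim\zeta^{-\vartheta}$ and $\tilde\varphi_0\sim(-\zeta)^{-\vartheta}$, this ratio is $O(|\zeta|^{\alpha+\theta_1})$ and so tends to zero. Hence $\tilde\varphi$ is a combination of the $p$ functions $\tilde\varphi_0/(\zeta-h)$. Because $\dim X_K=p$, all of them occur.

Normalize the coefficient of $\tilde\varphi_0/(\zeta-h)$ at $h$ to 1. Its coefficients at the other filled levels vanish, and at the empty levels they are $\mathcal K_{xh}$. The wedge product of these vectors is $\Psi^*$. Undoing the convolution multiplies by $(1-q)^{\theta_2}=\exp(-\theta_2\sum q^k/k)$, and Theorem 1 gives (4.2).

For $k>0$, the shift $\zeta\to\zeta+k$ maps scalar solutions to scalar solutions, with $K$ increased by $k$. The operator $\mathcal J_k$ implements this shift on wedge products, so $\Psi^*$ is an eigenvector of $\mathcal J_k$. Its eigenvalue is $\sum_h\mathcal K_{h+k,h}$. This is the sum of the residues of the rational function

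$$\frac{\tilde\varphi_0(\zeta)}{k\,\tilde\varphi_0(\zeta-k)}=\frac1k-\frac\vartheta\zeta+O(\zeta^{-2}),$$

and therefore equals $-\vartheta$.

It follows that $\Psi^*=\exp(-\frac\vartheta s\sum\mathcal J_{-k}/k)\Psi_0$, where $\mathcal J_k\Psi_0=0$ for all $k>0$. Applying $\exp(-\gamma\sum\mathcal J_{-k}/k)$ to $\Psi_0$ multiplies its generating series by $(1-q)^{-s\gamma^2}$. Comparing $\gamma=\vartheta/s$ with $\gamma=\vartheta/s+\theta_2$ gives (4.3). ∎

**One ladder.** For $s=1$, the only vector of the given charge annihilated by all $\mathcal J_k$ with $k>0$ is $|0\rangle$. Hence $Z(q)=(1-q)^{-\theta_1^2}$, which is Eq. (1.1). By Proposition 2, that prediction holds at the main threshold for every attractive finite-range potential with $0<\delta<\pi$. It also holds at both thresholds of the model of Ref. [6].

**Two ladders.** For $s=2$ write

$$a_1-a_2=2\sigma,\qquad b_1-b_2=2\sigma_0,\qquad \eta=\vartheta/2 .$$

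Then $|\cos2\pi\sigma_0|=\frac12|\operatorname{Tr}Q_0S|$ and $|\cos2\pi\sigma|=\frac12|\operatorname{Tr}Q_0\tilde S|$. We may take $0<\sigma<\frac12$, so that the reference state has the lowest energy.

Moving one electron from the top of the first ladder to the second gives a line at $E=1-2\sigma$. By (4.1) and the reflection formula for $\Gamma$, its intensity is

$$R_-(\sigma)=\frac{\Gamma(2\sigma)^2}{\Gamma(2-2\sigma)^2}\prod_{\pm,\pm}\left|\frac{\Gamma(1-\sigma\pm\eta\pm\sigma_0)}{\Gamma(\sigma\pm\eta\pm\sigma_0)}\right| .\tag{4.4}$$

This line has no counterpart for independent channels. The two lines at $E=1$ have intensities

$$R=\left[\frac{\theta_1+\theta_2}2\pm\frac{\sigma^2+\eta^2-\sigma_0^2}{2\sigma}\right]^2 .\tag{4.5}$$

In the commuting limit $\sigma_0=\sigma\pm\eta$, Eq. (4.4) vanishes and Eq. (4.5) gives $\theta_1^2$ and $\theta_2^2$, as CFT for independent channels requires.

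**Corollary 4.** *For $s=2$,*

$$Z(q)=\mathrm{const}\cdot q^{\sigma_0^2+\eta^2-\sigma^2}(1-q)^{-(\theta_1+\theta_2)^2/2}\;\tau_{\rm VI}(q),\tag{4.6}$$

*where $\tau_{\rm VI}$ is a Painlevé VI tau function with local exponents $(\sigma_0,-\eta,-\eta,\sigma_0)$, in the conventions of Ref. [15].*

*Proof.* A final state is specified by the number $j$ of electrons transferred from ladder 2 to ladder 1 and by two partitions $\lambda^1,\lambda^2$. Its energy is $(\sigma+j)^2-\sigma^2+|\lambda^1|+|\lambda^2|$.

First let $j=0$, and let both partitions have at most $k$ rows. The solutions whose poles start at the top $k$ filled levels of each ladder have

$$\varphi=P(\zeta)\prod_i\frac{\Gamma(\frac12+\zeta-b_i')}{\Gamma(\frac12+\zeta-a_i+k)},\qquad \deg P<2k .$$

Their minors are Vandermonde determinants times one factor for each electron. Adding a box of content $c$ to $\lambda^i$ multiplies that factor by $\prod_{i'}(a_i+c-b_{i'}')/(a_i+c-a_{i'}+k)$.

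The Vandermonde factors are evaluated by two standard identities [17,15]:

$$\prod_{u<v\le k}\frac{\lambda_u-u-\lambda_v+v}{v-u}=\prod_{\square\in\lambda}\frac{k+c}{\mathrm{hk}},\qquad 
\prod_{u,v\le k}\frac{2\sigma+\lambda^1_u-u-\lambda^2_v+v}{2\sigma-u+v}=\pm\prod_{i}\prod_{\square\in\lambda^i}\frac{a_i-a_{\bar i}+k+c}{D_i}.$$

Here $\mathrm{hk}$ is the hook length, $\bar i=3-i$, and $D_i=a_i-a_{\bar i}+\mathrm{arm}_{\lambda^i}(\square)+\mathrm{leg}_{\lambda^{\bar i}}(\square)+1$. We obtain

$$R^*_{\lambda^1\lambda^2}(\sigma)=\prod_{i=1}^2\prod_{\square\in\lambda^i}\left[\frac{(a_i+c-b_1')(a_i+c-b_2')}{\mathrm{hk}\cdot D_i}\right]^2 .\tag{4.7}$$

The lowest state of any sector $j$ can serve as the reference state, with $\sigma$ replaced by $\sigma+j$. So the weights within sector $j$ are $R^*_{\lambda^1\lambda^2}(\sigma+j)$ times that of its lowest state. The lowest states of sectors $j-1$ and $j$ have intensities in the ratio $R_-(\sigma+j)$.

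Theorem B of Ref. [15], at the stated exponents, says that for $2\sigma\notin\mathbb Z$ and any $\kappa\neq0$ the series

$$(1-q)^{2\eta^2}\sum_j\kappa^j\mathcal N(\sigma+j)\,q^{(\sigma+j)^2-\sigma_0^2-\eta^2}\sum_{\lambda^1,\lambda^2}R^*_{\lambda^1\lambda^2}(\sigma+j)\,q^{|\lambda^1|+|\lambda^2|}$$

is a tau function. In terms of the Barnes function $G$,

$$\mathcal N(\sigma)=\frac{\prod_\pm G(1+\sigma\pm(\sigma_0-\eta))^2\,G(1-\sigma\pm(\sigma_0+\eta))^2}{G(1+2\sigma)\,G(1-2\sigma)} .$$

By $G(1+u)=\Gamma(u)G(u)$ and the reflection formula, $\mathcal N(\sigma-1)/\mathcal N(\sigma)$ and $R_-(\sigma)$ differ by a factor of period 1 in $\sigma$. That factor is the same in all sectors and fixes $\kappa$. Equation (4.3) now gives (4.6). ∎

As an example, move the impurity of Ref. [6] to a site $d$ steps from the centre of the chain. Then $\theta_2=0$, $\sigma_0=\frac14$ and $\cos2\pi\sigma=\pm\sin\delta\,\cos2k_Fd$. The spectrum thus depends on the position of the core hole on the scale of the Fermi wavelength, however long the chain is.

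When $\cos2k_Fd=0$, the two ladders merge into one with half the spacing. Equation (4.4) then gives $\theta_1^2$, and the two lines (4.5) sum to $\theta_1^2(1+\theta_1^2)/2$. These are the first two coefficients of (1.1), which provides an independent check.

## V. Selection rules and open questions

Some nondegeneracy condition is necessary in Theorem 1. Take two disconnected chains, one with a filled bound state and exponent $0.8$, the other with an empty bound state and exponent $-0.5$. Each conserves its own charge and keeps its own exponent. Rule (2.3) would instead give $-0.2$ and $0.5$.

We expect degeneracy to require such a selection rule or a fine-tuning. We have proved its absence only in the cases of Proposition 2. For phase shifts above π, potentials that are not attractive, or other occupations of the bound states, it remains a hypothesis on the infinite system.

Our results concern ratios of intensities within any fixed number of level spacings of the threshold. They do not determine $Z_L$ or the rate of convergence. The function $Z(q)$ generates the limiting intensities, and we have not shown that the full hole propagator converges to it. Coinciding limiting levels and electron–electron interactions are not treated.

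## VI. Conclusions

Under a nondegeneracy condition, proved here for a broad class of attractive potentials, the finite-size absorption spectrum is universal line by line for any number of channels. The conformal prediction of Zagoskin and Affleck is the one-ladder case. In a wire or ring with two channels it is replaced by Eqs. (4.2)–(4.6), which contain new lines and depend on the boundary conditions as well as on the phase shifts.

## Appendix A: Proof of Theorem 1

### 1. Counting electrons

Compute the inertia of $\begin{pmatrix}H_L&U\\U^\dagger&-V^{-1}\end{pmatrix}$ from each of its two Schur complements. This gives $\nu(\tilde H_L)-\nu(H_L)=\nu(V)-\nu(M_L(0))$.

Let $n_K$ be the number of levels $x\in(-K,0)$, and let $\nu_0=\nu(m(0))$. By H2, H3 and (2.3), for large $L$,

$$p=n_K+\nu_0-\sum_j(t_j+\theta_j).\tag{A1}$$

For $\omega>0$ the eigenvalues of $m(i\omega)$ lie in the upper half-plane. The sum of their arguments tends to $\pi\nu_0$ as $\omega\to0$. It tends to $\pi\sum t_j$ as $\omega\to\infty$, as one sees by deforming $C$ to the identity. Hence

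$$\big[\arg\det m(i\omega)\big]_0^\infty=\pi\Big(\sum_jt_j-\nu_0\Big),\tag{A2}$$

and the change from $-\infty$ to $0$ is the same.

### 2. Compactness

Let $Y_L$ be the space of vectors $f$ in the initial Fermi sea that are orthogonal to the final orbitals in $D$. Then $\dim Y_L\ge p$.

For $f\in Y_L$, the poles of $\phi$ are negative. Those of $\tilde\phi$ lie above $-K\Delta$ or near $\mathcal B$. Each residue of $\phi$ lies in the range of the corresponding residue of $M_L$. By H2, the closed parts of $\phi$ and $\tilde\phi$ are therefore holomorphic in $|z|\le\rho$.

Put $\chi=|\phi|$ for $\operatorname{Re}z\ge0$ and $\chi=|\tilde\phi|$ for $\operatorname{Re}z<0$. Define $\chi^o$ in the same way from the open parts $\phi^o,\tilde\phi^o$. Fix $K'>K$ such that $\pm K'$ are not levels, and set

$$\|f\|=\max\Big\{\sup_{|z|\ge\rho/2}\chi(z),\;\sup_{K'\Delta\le|z|\le\rho}|z|^{-\alpha}\chi^o(z)\Big\},$$

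omitting small fixed discs around $\mathcal B$ from the first supremum. This is a norm, because eigenvectors orthogonal to the orbitals $U$ were discarded.

**Lemma A1.** *Let $f_L\in Y_L$ with $\|f_L\|\le1$. Along a subsequence, $\Delta^{-\alpha}(\phi^o,\tilde\phi^o)(\Delta\zeta)$ converges to an element of $X_K$. With suitable phases of the final orbitals $\tilde\psi_x$, its coefficients are*

$$c_x=-\lim\Delta^{-\alpha-1/2}\langle\tilde\psi_x|f_L\rangle .\tag{A3}$$

*If $\|f_L\|=1$, the limit is non-zero.*

*Proof.* Wherever $M_L^{\pm1}$ or $m_L^{\pm1}$ is bounded, a bound on one function of the pair gives a bound on the other. The bounds in the norm therefore extend across the imaginary axis, so Montel's theorem applies up to that axis.

On any circle $|\zeta|=K''\ge K'$ that avoids the levels, both rescaled functions are bounded. Multiply them by the polynomial that vanishes at the rescaled levels inside the circle, and apply the maximum principle. A subsequence then converges, and its limit satisfies all the conditions defining $X_K$.

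By (2.1) and (2.2), the residues of $M_L^{-1}$ and $\tilde\phi$ at a final level are $vv^\dagger$ and $-v\langle\tilde\psi_x|f\rangle$, where $v=VU^\dagger\tilde\psi_x$. H3 gives $\Delta^{-1/2}Tv\to(u_x,0)$, and (A3) follows.

Now let $\|f_L\|=1$. Choose a point $z_L$ where one of the two quantities in the norm is at least $\frac12$. After passing to a subsequence, one of three cases occurs.

*(i) $z_L$ stays away from 0.* The closed parts are bounded in $|z|\le\rho$ by the maximum principle. The same principle bounds $\phi$ inside the discs around $\mathcal B$, and both functions near infinity. A subsequence converges, uniformly on the set in the norm outside any neighbourhood of 0. The limit is a non-zero solution of the outer problem, contrary to nondegeneracy.

*(ii) $z_L\to0$ and $z_L/\Delta\to\infty$.* Consider $|z_L|^{-\alpha}(\phi^o,\tilde\phi^o)(|z_L|u)$. By H4, a subsequence converges to a non-zero pair bounded by $|u|^\alpha$ in the respective half-planes. This pair obeys $\phi=m_\pm\tilde\phi$ on the two imaginary half-axes.

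The functions $u^{-t_j}[(C^\dagger)^{-1}\phi]_j$ and $(-u)^{-t_j}[C\tilde\phi]_j$ then join into one holomorphic function on $\mathbb C\setminus\{0\}$, bounded by a constant times $|u|^{\alpha-t_j}$. Since $\alpha-t_j$ is not an integer, all its Laurent coefficients vanish. This is a contradiction.

*(iii) $z_L/\Delta$ is bounded.* This is the only remaining case, and in it the limit in $X_K$ is non-zero. ∎

### 3. Dimension of the inner space

Since $-m^{-1}$ has positive imaginary part in the upper half-plane, it obeys the Herglotz bound $\|m^{-1}(\zeta)\|\le\mathrm{const}\,(1+|\zeta|^2)/|\operatorname{Im}\zeta|$.

**Lemma A2.** *Let $\psi$ be entire and bounded by a polynomial in $|\zeta|$ divided by $|\operatorname{Re}\zeta\operatorname{Im}\zeta|$. If $m\psi$ is holomorphic and polynomially bounded in one of the half-planes $\pm\operatorname{Re}\zeta\ge1$, then $\psi=0$.*

*Proof.* On $|\zeta|=\varrho$ we have $|\zeta^4-\varrho^4|=4\varrho^2|\operatorname{Re}\zeta\operatorname{Im}\zeta|$. The maximum principle applied to $(\zeta^4-\varrho^4)\psi$ shows that $\psi$ is a polynomial.

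Suppose its leading term is $\psi_d\zeta^d\ne0$. Then $\zeta^{-d}m\psi$ tends to $m_+\psi_d$ and $m_-\psi_d$ along the two halves of the boundary line. By the Phragmén–Lindelöf theorem these limits are equal. This contradicts $\operatorname{Im}m_+>0$. ∎

Taking $\psi=\tilde\phi$ shows that an element of $X_K$ is determined by its coefficients.

**Lemma A3.** *For large $K$, $\dim X_K\le p$.*

*Proof.* Choose $\varkappa>\alpha+\frac12$ with $|\varkappa+\theta_j|<\frac12$ for all $j$. Put $d_\pm=(1\pm\zeta)^{-\varkappa}$, and let $a=d_+m/d_-$ on the imaginary axis. Let $H^2_\pm$ be the Hardy spaces of the right and left half-planes, and $\Pi$ the orthogonal projection onto $H^2_-$.

We use the Gohberg–Krupnik theorem for piecewise continuous matrix symbols [18]. Close the curve $a(i\omega)$, $-\infty<\omega<\infty$, by the straight segment between its endpoints. If the determinant does not vanish on the closed curve, then $\Pi a$ is Fredholm on $H^2_-$, with index equal to minus the winding number of the determinant.

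The winding number has three contributions:

- The scalar factor $d_+/d_-$ gives $-n\varkappa$.
- The matrix $m$ gives $\sum t_j-\nu_0$, by (A2).
- The segment from $C^\dagger e^{i\pi(t-\varkappa)}C$ to its adjoint is nonsingular and gives $\sum(\varkappa+\theta_j)$.

By (A1), the index is $p-n_K$.

Enlarge the domain of $\Pi a$ by the $n_K$ functions $u_x/(\zeta-x)$ with $-K<x<0$. The index becomes $p$, and $\tilde\phi\mapsto d_-\tilde\phi$ embeds $X_K$ in the kernel. It remains to show that the enlarged operator is onto for large $K$.

A vector $g\in H^2_-$ is orthogonal to its range exactly when $g'=a^\dagger g$ lies in $H^2_+$ and $u_x^\dagger g'(-x)=0$ for $-K<x<0$. These spaces of vectors are finite-dimensional and decrease with $K$. So it suffices to show that $g=0$ if the conditions hold for all $x<0$.

The function $\psi(\zeta)=d_+(\zeta)g(-\zeta)$ is holomorphic on the right. On the axis $m\psi=d_-(\zeta)g'(-\zeta)$, which is holomorphic on the left. Thus $\psi$ continues to the left. Its residue at $x$ is proportional to $u_xu_x^\dagger g'(-x)=0$, so it is entire. The pointwise bound for Hardy functions and the Herglotz bound give the growth required in Lemma A2. Hence $g=0$. ∎

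### 4. Convergence of the intensities

Choose a set $J_0$ of $\dim X_K$ levels whose coefficients determine an element of $X_K$. For large $L$, the overlaps with these levels determine an element of $Y_L$. Otherwise Lemma A1 would produce a non-zero element of $X_K$ with vanishing coefficients on $J_0$. Therefore

$$p\le\dim Y_L\le\dim X_K\le p .$$

Take the basis $f_L^{(i)}$ of $Y_L$ whose rescaled overlaps (A3) on $J_0$ form the identity matrix. Its norms are bounded, by the same argument. Every subsequential limit is the corresponding basis of $X_K$, so the whole sequence converges.

Complete the $f_L^{(i)}$ to a basis of the initial Fermi sea. The overlap matrix with the orbitals $D\cup J$ is then block triangular. The block belonging to $D$ is invertible and independent of $J$. Hence $W_L(J)$ is a $J$-independent positive number times $|\det\langle\tilde\psi_x|f_L^{(i)}\rangle|^2$, and (2.4) follows. ∎

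## Appendix B: Proof of Proposition 2

We use the usual vanishing argument of Riemann–Hilbert theory. By (2.1), $\operatorname{Im}M(z)/\operatorname{Im}z$ is positive definite off the real axis. Let $(\phi,\tilde\phi)$ solve the outer problem.

(a) We can take $\alpha>-1$. The function $z\,\tilde\phi(-\bar z)^\dagger\phi(z)$ is holomorphic in the right half-plane and integrable at 0. At infinity, $\tilde\phi\sim v/z$ and $\phi\sim V^{-1}v/z$ for some vector $v$. Integrate around the half-plane and take the imaginary part:

$$\int_{-\infty}^\infty\omega\;\tilde\phi(i\omega)^\dagger\operatorname{Im}M(i\omega)\,\tilde\phi(i\omega)\,d\omega=\pi\,v^\dagger V^{-1}v\le0 .$$

The integrand is positive wherever $\tilde\phi\ne0$. Hence $\tilde\phi=0$.

(b) Here $\theta_j=-t_j$, so we can take $\alpha>0$. Choose $E_*$ between $\mathcal B$ and the spectra of the $H_L$. Then $\tilde\phi$ is holomorphic inside the circle with diameter $[E_*,0]$, and $\phi=M\tilde\phi$ continues holomorphically to its exterior.

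The map $u=z/(1-z/E_*)$ sends this circle to the imaginary axis and preserves the upper half-plane. Multiply both functions by $1-z/E_*$. They are then holomorphic in the respective $u$ half-planes, $O(|u|^\alpha)$ at 0, and $O(1/u)$ at infinity.

Integrating $\tilde\phi(-\bar u)^\dagger\phi(u)/u$ around the right half-plane gives $\int\tilde\phi^\dagger\operatorname{Im}M\,\tilde\phi\;d\omega/\omega=0$, where $u=i\omega$. Again $\tilde\phi=0$. ∎

## Appendix C: Reduction of two channels to a scalar problem

In Case II we can take $\Lambda_1=1$ in (3.2). Put

$$w=e^{2\pi i\zeta},\qquad \Omega=(Q_0S)^{-1},\qquad \tilde\Omega=\Omega\,\frac{A+i}{A-i}.$$

Then $m=(w-\Omega)^{-1}(w-\tilde\Omega)(A-i)$. A residue calculation gives $u_x=\pi^{-1/2}(A-i)^{-1}e_x$, where $e_x$ is the unit eigenvector of $\tilde\Omega$ for the ladder containing $x$.

Absorb $A-i$ into $\tilde\phi$. Its residues are now proportional to $c_xe_x$, and

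$$F=(w-\Omega)\phi=(w-\tilde\Omega)\tilde\phi$$

is entire, with $|F|\le\mathrm{const}\,|\zeta|^\alpha(1+|w|)$ for large $\zeta$.

Let $\beta=\theta_2$, which is not an integer, and write $(1-q)^{-\beta}=\sum\gamma_kq^k$. Define

$$\tilde\phi_*(\zeta)=\sum_{k\ge0}\gamma_k\,\tilde\phi(\zeta-k),\qquad \phi_*(\zeta)=e^{i\pi\beta}\sum_{k\ge0}\gamma_k\,\phi(\zeta+\beta+k).$$

The sums converge because $\gamma_k=O(k^{\beta-1})$ and $\alpha+\beta<0$. The poles of $\phi_*$ lie at $b_i'-\frac12,b_i'-\frac32,\dots$. The coefficients of $\tilde\phi_*$ are $\sum_k\gamma_kc_{x-k}$. This convolution is triangular with unit diagonal, hence injective.

*Growth.* We have

$$\tilde\phi_*(\zeta)=\frac{\Gamma(1-\beta)}{2\pi i}\oint\frac{\Gamma(u)}{\Gamma(u+1-\beta)}\,\tilde\phi(\zeta+u)\,du ,$$

with the contour enclosing $u=0,-1,\dots$. For large $\zeta$ with $\operatorname{Re}\zeta\le0$, take the boundary of the sector $|\arg(|\zeta|/10-u)|\le\pi/8$. On it, $|u|$ and $|\zeta+u|$ are comparable and at least a constant times $|\zeta|$.

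The bound on $\tilde\phi$ applies throughout this sector, since $m^{-1}$ is bounded at infinity in the sectors of H4. Stirling's formula gives $\tilde\phi_*=O(|\zeta|^{\alpha+\beta})$. The mirror argument bounds $\phi_*$ on the right.

*Jump relation.* Integrate $\Gamma(u)\Gamma(\beta-u)e^{-i\pi u}F(\zeta+u)$ over large circles passing between the poles. The integrand is $O(|u|^{\alpha+\beta-1})$, so the residues sum to zero:

$$\sum_k\gamma_kF(\zeta-k)=e^{-i\pi\beta}\sum_k\gamma_kF(\zeta+\beta+k).$$

Equivalently,

$$(w-\tilde\Omega)\tilde\phi_*=(w-\Omega')\phi_*,\qquad \Omega'=e^{-2\pi i\beta}\Omega .$$

*Rank one.* The unitary matrix $\tilde\Omega^{-1}\Omega'$ has eigenvalues $e^{2\pi i\vartheta}$ and 1. So $\Omega'-\tilde\Omega=(e^{2\pi i\vartheta}-1)\tilde\Omega vv^\dagger$ for a unit vector $v$. It follows that

$$v^\dagger\tilde\phi_*=\Big[1-(e^{2\pi i\vartheta}-1)\,v^\dagger\tilde\Omega(w-\tilde\Omega)^{-1}v\Big]v^\dagger\phi_*=\frac{\det(w-\Omega')}{\det(w-\tilde\Omega)}\;v^\dagger\phi_* .$$

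The ratio of determinants is a constant times $1/\mu$. Comparing residues at $x$ shows that $|v^\dagger e_x|^2$ is a fixed multiple of $1/\mu'(x)$. Since $\Omega$ and $\tilde\Omega$ do not commute, $\vartheta\neq0$ and $v^\dagger e_x\ne0$. In particular no $a_i-b_j'$ is an integer.

Choose the phases of the $e_x$ so that $v^\dagger e_x>0$. Then $\tilde\varphi=v^\dagger\tilde\phi_*$, together with a constant multiple of $v^\dagger\phi_*$, solves the scalar problem of Sec. IV. The convolved coefficients are a fixed multiple of $|\mu'(x)|^{1/2}\operatorname{Res}_x\tilde\varphi$, as required. ∎
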